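# A short proof of the comparison theorem for structured and decorated cospans

Claude

*Autonomous unpublished manuscript*

**Abstract.** Courser's thesis shows that, under a cocompleteness hypothesis, decorated and structured cospans give equivalent symmetric monoidal double categories. We give a short elementary proof, which includes the construction of both sides. The decorated operations are a particular choice of coproducts and pushouts, and their coherence data are determined on cospans whose feet are initial. The proof yields an isomorphism under a weaker hypothesis, which is also necessary.

## 1. Introduction

### Known results

Decorated cospans are due to Fong [F], and the double categories of structured cospans to Baez and Courser [BC]. The main theorem of Courser's thesis, obtained with Baez and Vasilakopoulou, compares them.

> **Comparison theorem** [C, Theorem 4.3.15]. Let $\mathsf A$ have finite colimits, and let $F\colon(\mathsf A,+)\to(\mathbf{Cat},\times)$ be a symmetric lax monoidal pseudofunctor. Suppose the induced pseudofunctor into symmetric monoidal categories factors through $\mathbf{Rex}$. Then the projection $\int F\to\mathsf A$ has a left adjoint $L$, and $F\mathbb C\mathbf{sp}$ and ${}_L\mathbb C\mathbf{sp}(\int F)$ are equivalent as symmetric monoidal double categories.

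The hypothesis says that each $F(a)$ has finite colimits, each $F(f)$ preserves them, and the induced monoidal structure on $F(a)$ is given by coproducts.

The proof in [C] constructs both sides and a comparison functor, and checks coherence diagrams one at a time. It also uses the monoidal Grothendieck construction [MV] and results of Gray [G] and Hermida [H] on opfibrations.

The simplest proof known to me is that of Baez, Courser and Vasilakopoulou [BCV, Theorem 4.1], which gives an isomorphism. It keeps the fibrational input and delegates the coherence checks to Shulman's construction of symmetric monoidal double categories from Beck–Chevalley monoidal bifibrations [S, §14].

Patterson [P] later simplified the structured side using double-categorical coproducts, and rebuilt the decorated side with a double Grothendieck construction. He does not reprove the comparison.

### What is new

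The proof below uses neither Shulman's construction nor the theorems of [MV], [G] and [H]. It uses no result of [C] or [BCV]. Beyond elementary facts about colimits and the category $\int F$, it needs only Mac Lane's coherence theorem [M, VII.2, XI.1]: formal diagrams of associators and unitors commute, and a symmetry $\beta$ satisfies $\lambda\beta=\rho$.

The main new step is in §5. Every cospan receives a map from the cospan with the same apex and initial feet. Naturality along these maps forces the associator and unitors of $F\mathbb C\mathbf{sp}$ to be the canonical isomorphisms between pushouts, so they never have to be computed.

The result is also stronger in two ways. It holds for every choice of coherence data on $F\mathbb C\mathbf{sp}$, and it does not need coequalizers in the categories $F(a)$. Section 6 shows that the remaining hypothesis is necessary.

Several ingredients are old and are proved here for completeness. Lemma 1 is folklore, and Corollary 2(a) follows [BC] and [P]. The adjoint $L$, the matching of the two kinds of cospan, and the agreement of their composites appear in [C, §4.3]. Lemma 3 is a direct form of a fact in [MV].

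## 2. Definitions and statement

We write $!$ for the unique arrow out of an initial object. A monoidal category is **cocartesian** if its unit $0$ is initial and every diagram
$$x\otimes 0\xrightarrow{\ 1\otimes !\ }x\otimes y\xleftarrow{\ !\otimes 1\ }0\otimes y$$
is a coproduct. This condition does not mention associators or unitors.

### Double categories

A double category $\mathbb D$ has categories $\mathbb D_0$ and $\mathbb D_1$, source and target functors $S,T$, a unit functor $U$, and a composition functor $\odot$, which we write in diagrammatic order. Arrows of $\mathbb D_1$ are *cells*. A cell is *globular* if $S$ and $T$ send it to identities. There are globular natural isomorphisms $\alpha,\lambda,\rho$ satisfying the pentagon and triangle axioms. A double functor preserves $\odot$ and $U$ up to coherent globular natural isomorphisms, its *comparisons*.

The usual monoidal axioms ([HS, §2], [C, Appendix A.2]) can be grouped as follows.

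* $\mathbb D$ is **symmetric monoidal** if $\mathbb D_0$ and $\mathbb D_1$ are symmetric monoidal, $S,T$ are strict symmetric monoidal, $U,\odot$ are strong symmetric monoidal with globular structure maps, and $\alpha,\lambda,\rho$ are monoidal transformations.
* A double functor $E$ is **symmetric monoidal** if $E_0,E_1$ are strong symmetric monoidal, $SE_1=E_0S$ and $TE_1=E_0T$ as monoidal functors, and its comparisons are monoidal transformations.

### Structured cospans

Let $\mathsf A$ have finite coproducts and let $L\colon \mathsf A\to\mathsf X$ preserve them. Assume that $\mathsf X$ has **$L$-pushouts**, meaning pushouts of all spans $x\leftarrow Lb\to y$. Taking $b=0$ shows that $\mathsf X$ has finite coproducts.

The double category $\mathbb S={}_L\mathbb C\mathbf{sp}(\mathsf X)$ has $\mathbb S_0=\mathsf A$. The objects of $\mathbb S_1$ are cospans $La\to x\leftarrow Lb$, with *feet* $a,b$ and *apex* $x$. A cell consists of arrows between the feet and between the apexes, commuting with the legs. Units are identity cospans, and $\odot$ is given by chosen pushouts.

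The cells $\alpha,\lambda,\rho$ are the unique ones commuting with the pushout injections. The axioms hold by the same uniqueness. The tensor product is the coproduct of feet and of apexes.

### Decorated cospans

Let $\mathsf A$ have finite colimits, and let $(F,\phi,\phi_0)\colon(\mathsf A,+)\to(\mathbf{Cat},\times)$ be a symmetric lax monoidal pseudofunctor. Write $f_!=F(f)$. The induced monoidal structure on $F(p)$ is
$$s\otimes_p t=\nabla_!\,\phi(s,t),\qquad I_p=(0\to p)_!\,\phi_0,$$
where $\nabla\colon p+p\to p$ is the fold map. For $f\colon a\to p$, pseudofunctoriality gives $f_!I_a\cong I_p$.

Let $\mathsf X=\int F$, with projection $R\colon\mathsf X\to\mathsf A$. Its objects are pairs $(m,s)$ with $s\in F(m)$. Its arrows $(m,s)\to(n,t)$ are pairs $(f\colon m\to n,\ \sigma\colon f_!s\to t)$. We identify $F(p)$ with the fibre of $R$ over $p$.

Call $(f,\sigma)$ a **lift** of $f$ if $\sigma$ is invertible, and the **standard lift** if $\sigma=1$. Lifts are closed under composition, and a lift of an isomorphism is invertible. If $c\colon x\to x'$ is a lift of $f$, then composing with $c$ is a bijection from arrows $x'\to z$ over $h$ to arrows $x\to z$ over $hf$.

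Since $\phi$ is pseudonatural, it defines a functor $\otimes\colon\mathsf X\times\mathsf X\to\mathsf X$:
$$(m,s)\otimes(n,t)=(m+n,\ \phi(s,t)),$$
$$(f,\sigma)\otimes(g,\tau)=\Big(f+g,\ \ (f+g)_!\phi(s,t)\cong\phi(f_!s,g_!t)\xrightarrow{\phi(\sigma,\tau)}\phi(s',t')\Big).$$
It restricts to $\phi$ on fibres. By the formula, a tensor product of lifts is a lift.

The **operations** of $\mathbb D=F\mathbb C\mathbf{sp}$ are as follows.

* $\mathbb D_0=(\mathsf A,+)$. An object $M$ of $\mathbb D_1$ is an object $x=|M|$ of $\mathsf X$, its apex, together with a cospan $a\to Rx\leftarrow b$. A cell $\theta$ is a map of cospans together with an arrow $|\theta|$ of $\mathsf X$ over its middle component.
* $U_a$ is the identity cospan with apex $(a,I_a)$, and $|U_f|=(f,\ f_!I_a\cong I_b)$ for $f\colon a\to b$.
* The tensor product is $+$ on cospans and $\otimes$ on apexes. Its unit is $O=U_0$, up to isomorphism.
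* On underlying cospans, $\odot$ is composition by pushout. Let $M$ and $N$ have common foot $b$ and apexes $x,y$ over $m,n$. Then $|M\odot N|$ is the codomain of the standard lift
$$q\colon x\otimes y\to|M\odot N|$$
of the quotient map $\psi\colon m+n\to m+_bn$. On cells, $\odot$ is determined by requiring $q$ to be natural.

These are the operations of [C, §4.1] and [BCV, §2], with each map of apexes and its decoration morphism read as one arrow of $\mathsf X$. We call the remaining data the **constraints**. They are the associators, the unitors, the symmetry, and the structure maps of $U$ and $\odot$.

> **Theorem.** Let $\mathsf A$ and $F$ be as above, and assume:
>
> **(C)** each $(F(p),\otimes_p,I_p)$ is cocartesian.
>
> Then the following hold.
>
> 1. $La=(a,I_a)$ defines a left adjoint of $R$, and $\mathsf X$ has $L$-pushouts. Both ${}_L\mathbb C\mathbf{sp}(\mathsf X)$ and $F\mathbb C\mathbf{sp}$ exist as symmetric monoidal double categories.
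> 2. For any constraints making $F\mathbb C\mathbf{sp}$ a symmetric monoidal double category, it is isomorphic as such to ${}_L\mathbb C\mathbf{sp}(\mathsf X)$.
> 3. If each $F(p)$ also has coequalizers and each $f_!$ preserves them, then $\mathsf X$ has all finite colimits.

This contains the comparison theorem in the forms given in [C] and [BCV]. Part 3 is included only because those sources require $\mathsf X$ to be finitely cocomplete.

## 3. Monoidal structures given by coproducts

In a monoidal category whose unit $0$ is initial, define natural arrows
$$\iota_1=(1\otimes !)\rho^{-1}\colon x\to x\otimes y,\qquad \iota_2=(!\otimes1)\lambda^{-1}\colon y\to x\otimes y.$$
In the cocartesian case they are coproduct injections.

**Lemma 1.**

(a) *In a monoidal category with initial unit,*
$$\alpha\iota_1\iota_1=\iota_1,\quad \alpha\iota_1\iota_2=\iota_2\iota_1,\quad \alpha\iota_2=\iota_2\iota_2,\quad \rho\iota_1=1,\quad\lambda\iota_2=1. \tag{1}$$
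*Any symmetry exchanges $\iota_1$ and $\iota_2$.*

(b) *A functor $G$ between cocartesian symmetric monoidal categories has exactly one lax monoidal structure. This structure is symmetric, and it is strong if $G$ preserves finite coproducts. Every natural transformation between such functors is monoidal.*

*Proof.* (a) Each equation compares two natural arrows out of one variable. By naturality along $!$, we may set the other variables equal to $0$. The only arrows $!$ that then occur are the identity of $0$ and the inverse unitor $0\to0\otimes0$. So each equation is an instance of the coherence theorem.

(b) The unit map $0\to G0$ is unique. Naturality and the unit axioms force the structure map $\gamma\colon Gx\otimes Gy\to G(x\otimes y)$ to satisfy $\gamma\iota_k=G\iota_k$, which determines it. Conversely, define $\gamma$ by these equations. Each required axiom compares two arrows out of a finite coproduct, and they agree on every summand by (a) and naturality. ∎

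Suppose $\mathbb D_0$ and $\mathbb D_1$ are cocartesian and $S,T$ are strict monoidal. Then $S,T$ preserve injections and copairings. So the categories of composable pairs and triples are cocartesian componentwise, and Lemma 1(b) applies to them too.

**Corollary 2.**

(a) *Every $\mathbb S={}_L\mathbb C\mathbf{sp}(\mathsf X)$ as in §2 is a symmetric monoidal double category, with $\mathbb S_0$ and $\mathbb S_1$ cocartesian.*

(b) *Let $\mathbb D,\mathbb D'$ be symmetric monoidal double categories with $\mathbb D_0,\mathbb D_1,\mathbb D'_0,\mathbb D'_1$ cocartesian. Every isomorphism of double categories $E\colon\mathbb D\to\mathbb D'$ is a symmetric monoidal isomorphism.*

*Proof.* (a) Since $L$ preserves finite coproducts, $\mathbb S_1$ has initial object $U_0$ and has coproducts computed on feet and apexes. The functors $S,T$ preserve these strictly. The functor $U$ preserves finite coproducts because $L$ does. So does $\odot$, because pushouts also commute with coproducts.

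Lemma 1(b) now makes $U,\odot$ strong symmetric monoidal and makes $\alpha,\lambda,\rho$ monoidal. The structure maps are globular, since on feet they are $[\iota_1,\iota_2]=1$ or $1_0$.

(b) The isomorphisms $E_0,E_1$ preserve coproducts, so they are strong symmetric monoidal by Lemma 1(b). The same lemma makes the comparisons monoidal. Its uniqueness clause gives $SE_1=E_0S$ and $TE_1=E_0T$ as monoidal functors. All this applies equally to $E^{-1}$, and by uniqueness both composites are identity monoidal functors. ∎

## 4. The decorated operations are colimits

Assume (C). For any $f\colon a\to p$, the object $f_!I_a\cong I_p$ is initial in $F(p)$. Therefore:

> $(*)$ For each $z\in\mathsf X$ and each $f\colon a\to Rz$, there is exactly one arrow $La\to z$ over $f$.

So $L$ is left adjoint to $R$. In particular, $L$ preserves coproducts and $\bot=L0$ is initial.

By $(*)$, a cospan $a\to Rx\leftarrow b$ is the same thing as a cospan $La\to x\leftarrow Lb$, and the two notions of cell agree. We thus **identify $\mathbb D_1$ with $\mathbb S_1$**. This identification respects $S$, $T$ and $U$.

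Below, $x$ and $y$ are objects of $\mathsf X$ over $m$ and $n$.

**Lemma 3.** *The diagram $x\otimes\bot\to x\otimes y\leftarrow\bot\otimes y$ is a coproduct in $\mathsf X$.*

*Proof.* It lies over a coproduct in $\mathsf A$. So it suffices to fix $h=[f,g]\colon m+n\to p$ and check the universal property for arrows over $h$ and its two restrictions.

Take lifts $x\to s$ of $f$, $\ y\to t$ of $g$, and $\bot\to I_p$ of $0\to p$. Tensor them in pairs and follow with the standard lift of $\nabla$. This gives a diagram
$$
\begin{array}{ccccc}
x\otimes\bot&\longrightarrow&x\otimes y&\longleftarrow&\bot\otimes y\\
\downarrow&&\downarrow&&\downarrow\\
s\otimes_pI_p&\longrightarrow&s\otimes_pt&\longleftarrow&I_p\otimes_pt .
\end{array}\tag{2}
$$
It commutes because $\bot$ is initial, $\otimes$ is a functor, and standard lifts are natural.

The vertical arrows are lifts of $h$ and of its two restrictions. They turn the required property into the statement that the bottom row is a coproduct in $F(p)$, which holds by (C). ∎

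**Lemma 4.** *Consider composable cospans*
$$M=(La\xrightarrow{i}x\xleftarrow{o}Lb),\qquad N=(Lb\xrightarrow{i'}y\xleftarrow{o'}Lc).$$
*Let $u\colon x\to x\otimes\bot$ and $v\colon y\to\bot\otimes y$ be any isomorphisms over the injections $m\to m+0$ and $n\to0+n$. Then*
$$j_1=q(1\otimes !)u,\qquad j_2=q(!\otimes1)v$$
*exhibit $|M\odot N|$ as a pushout of $o$ and $i'$. The legs of the decorated composite $M\odot N$ are $j_1i$ and $j_2o'$.*

*Proof.* The arrows $j_1,j_2$ lie over the injections into $m+_bn$. By $(*)$, this gives both $j_1o=j_2i'$ and the claim about the legs.

By Lemma 3, a pair $k_1\colon x\to z$, $\ k_2\colon y\to z$ corresponds to a single arrow $k\colon x\otimes y\to z$, lying over $[Rk_1,Rk_2]$. By $(*)$, the equation $k_1o=k_2i'$ holds exactly when its image in $\mathsf A$ does, that is, when $Rk$ factors through $\psi$. Since $q$ is a lift of the epimorphism $\psi$, this holds exactly when $k$ factors through $q$, and the factorization is then unique. ∎

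## 5. Proof of the Theorem

### Part 1

We have $\bot\cong(0,\phi_0)$. The unit modifications of $F$ therefore give isomorphisms $u,v$ as in Lemma 4, natural in $x,y\in\mathsf X$.

Every span $x\leftarrow Lb\to y$ comes from a composable pair with outer feet $0$. So $\mathsf X$ has $L$-pushouts by Lemma 4, and $\mathbb S$ is symmetric monoidal by Corollary 2(a).

Choose as coproducts the objects $x\otimes y$ with injections $(1\otimes!)u$ and $(!\otimes1)v$. Choose the pushouts of Lemma 4. For these choices the operations of $\mathbb S$ are exactly those of $\mathbb D$. They agree on cospans by Lemma 4 and $(*)$, and on cells because the injections are natural. Hence constraints for $\mathbb D$ exist.

### Part 2

Now give $\mathbb D$ arbitrary constraints, and let $\mathbb S$ use arbitrary choices of colimits. In this part, $\alpha,\lambda,\rho$ are the constraints for $\odot$ in $\mathbb D$.

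**Step 1: define injections.** Call a cospan *closed* if both feet are $0$. Every cell between closed cospans is globular. So closed cospans form a monoidal category under $\odot$. Its unit $O$ is initial, so it has arrows $\iota_1,\iota_2$ as in §3.

For any $M$, let $M^\circ$ be the closed cospan with the same apex. Let $\varepsilon_M\colon M^\circ\to M$ be the cell with $|\varepsilon_M|=1$. It is natural in $M$. For composable $M,N$, put
$$j_k=|(\varepsilon_M\odot\varepsilon_N)\,\iota_k|,\qquad\text{so that}\qquad |M|\xrightarrow{\ j_1\ }|M\odot N|\xleftarrow{\ j_2\ }|N|.$$
These arrows are natural in $(M,N)$.

**Step 2: the constraints commute with the injections.** We claim that
$$|\alpha|j_1j_1=j_1,\quad |\alpha|j_1j_2=j_2j_1,\quad |\alpha|j_2=j_2j_2,\quad |\rho|j_1=1,\quad|\lambda|j_2=1. \tag{3}$$
For closed cospans this is (1). Each equation compares two natural arrows out of the apex of one variable, and the cells $\varepsilon$ are identities on apexes. So naturality along $\varepsilon$ gives (3) for all cospans.

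**Step 3: the injections form a pushout.** Let $x=|M|$ lie over $m$. The arrow $q_0\colon x\otimes\bot\to|M^\circ\odot O|$ is a lift of the isomorphism $m+0\to m+_00$, so it is invertible. Naturality of $q$ gives
$$j_1=|\varepsilon_M\odot{!}|\,|\rho^{-1}_{M^\circ}|=q(1\otimes!)u,\qquad\text{where } u=q_0^{-1}|\rho_{M^\circ}^{-1}|.$$

To see that $u$ lies over the injection, consider the cospan $P=(Lm\to x\leftarrow L0)$ whose left leg lies over $1_m$. Naturality along $\varepsilon_P\colon M^\circ\to P$ gives $|\rho_{M^\circ}^{-1}|=|\rho_P^{-1}|$. The globular cell $\rho_P^{-1}$ preserves left legs, so it lies over the injection $m\to m+_00$, as required.

The same argument with $\lambda$ treats $j_2$. By Lemma 4, the arrows $j_1,j_2$ form a pushout, and $M\odot N$ has the legs of the structured composite.

**Step 4: conclude.** By Steps 1 and 3, composition in $\mathbb D$ is composition of structured cospans by pushout, both on cospans and on cells. By (3), its associator and unitors are the canonical ones.

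So the identity functors form an isomorphism of double categories $\mathbb D\cong\mathbb S$. Its unit comparison is the identity, and its composition comparison is the canonical isomorphism between the two choices of pushout. The double functor axioms hold because both sides of each commute with the pushout injections.

Finally, $\mathbb D_1$ is cocartesian under $\otimes$. Its unit is initial, and $M\otimes O\to M\otimes N\leftarrow O\otimes N$ is a coproduct on feet and, by Lemma 3, on apexes. Corollary 2(b) makes the isomorphism symmetric monoidal.

### Part 3

Only coequalizers are missing. Given $k,l\colon x\to y$, let $e\colon Ry\to p$ be the coequalizer of $Rk$ and $Rl$. Take lifts $c\colon y\to t$ of $e$ and $d\colon x\to s$ of $e\,Rk=e\,Rl$. Then $ck=k'd$ and $cl=l'd$ for unique arrows $k',l'\colon s\to t$ in $F(p)$. Let $r$ be their coequalizer in $F(p)$.

An arrow $y\to z$ that coequalizes $k,l$ lies over $he$ for a unique $h$. It therefore corresponds to an arrow $h_!t\to z$ in $F(Rz)$ that coequalizes $h_!k'$ and $h_!l'$. Since $h_!$ preserves coequalizers, the original arrow factors uniquely through $rc$. So $rc$ is the coequalizer of $k$ and $l$. ∎

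## 6. The hypothesis is necessary

This section is not used above. For an arbitrary symmetric lax monoidal pseudofunctor $F$, the operations of §2 still form a double category [BCV, Theorem 2.1]. I do not reprove that general fact, which the comparison theorem does not need.

**Proposition 5.** *If $F\mathbb C\mathbf{sp}$ is equivalent, even just as a double category, to some ${}_{L'}\mathbb C\mathbf{sp}(\mathsf X')$ as in §2, then (C) holds and $\int F\simeq\mathsf X'$.*

*Proof.* An equivalence preserves and reflects initial objects, and any cospan with initial feet is isomorphic to a closed one. So the equivalence restricts to a monoidal equivalence between the categories of closed cospans under $\odot$.

On the structured side this category is $(\mathsf X',+)$. On the decorated side it is $\int F$ with unit $\bot=(0,I_0)$, and $q$ is a natural isomorphism from $\otimes$ to $\odot$. Hence $\int F\simeq\mathsf X'$, the object $\bot$ is initial, and the top row of (2) is a coproduct.

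There is a lift $\bot\to I_p$ of $0\to p$, so $I_p$ is initial in $F(p)$. Now take $m=n=p$ and $f=g=1$ in (2). The vertical lifts transfer the universal property from the top row to the bottom row. This is (C). ∎

Thus $F\mathbb C\mathbf{sp}$ is equivalent to a structured cospan double category if and only if (C) holds. If one requires $\mathsf X'$ to have all finite colimits, the condition is that (C) holds and $\int F$ has coequalizers. This answers the decorated-to-structured direction of a challenge of Baez [B, Challenge 3.6].

For example, take $\mathsf A=1$ and $F(*)=(\mathsf{FinSet},\times)$. The fibre is finitely cocomplete, but (C) fails, so no equivalence exists. The words "factors through $\mathbf{Rex}$" must therefore include the monoidal structure, as [BCV] states and as the proof in [C] assumes.
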